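\documentclass[12pt]{article}
\usepackage{fullpage, amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\Cp{\mathbb{C}_p}
\def\Fp{\mathbb{F}_p}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\gotho{\mathfrak{o}}
\def\kbar{\overline{k}}
\def\Rbar{\overline{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\perf}{perf}

\title{Nonarchimedean geometry of Witt vectors\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

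\maketitle

\begin{abstract}
Kedlaya proved that the Berkovich spectrum of a perfect $\Fp$-algebra $R$ is a fibrewise strong deformation retract of the spectrum of $W(R)$. We extend this theorem from the coefficient ring $\Zp$ to the valuation ring of an arbitrary complete extension $L$ of $\Qp$. In this generality, the homotopy is parametrized by a compact connected ordered set. One may use $[0,1]$ when $L$ has countably many topological generators, for instance when $L = \Cp$. One cannot do so for the spherical completion of $\Cp$, nor for a certain field with $\aleph_1$ generators. When $R$ ranges over algebras over the residue field of $L$, we show that $[0,1]$ can be used if and only if two explicit points of a single spectrum are joined by a path.
\end{abstract}

\section*{Introduction}

Much of what is known about the topology of Berkovich spaces comes from explicit deformation retractions. The simplest of these contracts a relative disc onto its base by increasing the radius of each point \cite[Remark~6.1.3]{berkovich}. Kedlaya \cite[Theorem~7.8]{kedlaya} found an arithmetic counterpart. For a perfect $\Fp$-algebra $R$ with the trivial norm, Teichm\"uller lifting defines a map $\mu: \calM(W(R)) \to \calM(R)$, and there is a homotopy which preserves the fibres of $\mu$ and contracts each of them onto its greatest point. The construction treats $p$ as a coordinate on a disc, so it depends on the coefficient ring $\Zp$ being discretely valued.

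Larger coefficient rings have since come into use. For instance, Kedlaya \cite{kedlaya-simple} proved that a Fargues--Fontaine curve remains simply connected in the \'etale sense over any complete algebraically closed extension of $\Qp$. On the topological side, there are several results about extension of scalars from an algebraically closed field. Poineau \cite{poineau} showed that the projection has a canonical continuous section. Poineau and Pulita \cite[\S 2]{poineau-pulita} described its fibres for curves as unions of discs attached to one point. For quasiprojective varieties, the projection is a homotopy equivalence by Hrushovski and Loeser \cite[Chapter~14]{hrushovski-loeser}, but their homotopies need not preserve fibres. We know of no earlier fibrewise retraction for general spectra and general coefficient fields.

In this paper, we let $k$ be a perfect field of characteristic $p$, let $R$ be a perfect $k$-algebra, and let $L$ be \emph{any} complete extension of $W(k)[p^{-1}]$ such that $k$ is algebraically closed in the residue field $\kappa_L$. (This condition is necessary for connectedness of fibres, and each complete extension of $\Qp$ satisfies it for a suitable $k$.) We show (Theorem~\ref{T:main}) that
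\[
\mu: \calM\bigl(W(R) \widehat{\otimes}_{W(k)} \gotho_L\bigr) \to \calM(R)
\]
admits a homotopy, natural in $R$, with all of the properties listed in \cite[Theorem~7.8]{kedlaya}. It is parametrized by a compact connected totally ordered set $I$. We may take $I = [0,1]$ whenever $L$ is generated by countably many elements up to algebraic closure and completion. This covers $\Cp$, every $L$ with a countable dense subset, and the case $L = \Qp$ of Kedlaya's theorem, of which we obtain a new proof. The same method applies to extension of scalars for any Banach algebra over an algebraically closed field (Corollary~\ref{C:base extension}).

One would like to take $I = [0,1]$ for every $L$, but this turns out to be impossible. Suppose that $\kappa_L = k$, and let $E$ be the tilt of a completed algebraic closure of $L$. We prove (Theorem~\ref{T:criterion}) that $[0,1]$ can be used if and only if the diagonal seminorm and the tensor norm are joined by a path in $\calM(E \widehat{\otimes}_{\kbar} E)$. There is no such path for the spherical completion of $\Cp$ (Theorem~\ref{T:spherical}), nor for a certain field with $\aleph_1$ generators (Theorem~\ref{T:tower}); thus countability is the optimal bound on the number of generators. For uncountable algebraically closed $k$, the failure occurs already for $R = k[x,y]^{\perf}$, although all fibres of $\mu$ are then contractible.

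The proofs rest on viewing the spectrum of $E \widehat{\otimes} E$ as a compact monoid, under a product modelled on Berkovich's $*$-multiplication \cite[\S 5.2]{berkovich}. The main point is that every connected subset containing the identity is dominated by a least self-adjoint idempotent, and that this idempotent varies continuously along increasing families of such subsets. This is in the spirit of Koch's construction of arcs in compact monoids \cite{koch}, although our product is only separately continuous. The counterexamples exploit a phenomenon discovered by Matignon and Reversat \cite{matignon-reversat} and developed in \cite{kedlaya-temkin, temkin}.

\section{Spectra and contractions}

This section fixes conventions, records some known results, and names the kind of homotopy to be constructed.

\begin{defn}
Rings are commutative and seminorms are nonarchimedean. A \emph{nonarchimedean field} $K$ is a field complete for a multiplicative norm, possibly trivial; it has valuation ring $\gotho_K$ and residue field $\kappa_K$. Extensions are isometric. Following \cite{temkin}, the \emph{generating degree} of an extension $F/K$ is the least cardinality of a set $Z \subseteq F$ such that the algebraic closure of $K(Z)$ is dense in a completed algebraic closure of $F$.

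For a ring $A$ with a submultiplicative seminorm, $\calM(A)$ is the compact Hausdorff space of nonzero bounded multiplicative seminorms on $A$, partially ordered by pointwise comparison. Tensor products carry the tensor seminorm. Since completion does not affect $\calM(A)$, we usually omit it. For $\theta \geq 1$, vectors $v_1,\dots,v_n$ in a seminormed $K$-vector space are \emph{$\theta$-orthogonal} if $\|\sum a_j v_j\| \geq \theta^{-1} \max_j |a_j| \|v_j\|$ for all $a_j \in K$.
\end{defn}

\begin{theorem} \label{T:known}
Let $K$ be a nonarchimedean field.
\begin{enumerate}
\item[(a)] A finite-dimensional seminormed $K$-vector space has a $\theta$-orthogonal basis for each $\theta > 1$. If $v_1,\dots,v_n \in V$ are $\theta$-orthogonal, then in any tensor product $W \otimes_K V$ we have $\|\sum w_j \otimes v_j\| \geq \theta^{-1} \max_j \|w_j\| \|v_j\|$. Tensor seminorms are compatible with passage to subspaces.
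\item[(b)] If $K$ is algebraically closed, the tensor product of two multiplicative $K$-algebra seminorms is multiplicative.
\item[(c)] Let $E$ be a completed algebraic closure of $K$. For a seminormed $K$-algebra $A$, the space $\calM(A)$ is the quotient of $\calM(A \otimes_K E)$ by $\Aut(E/K)$.
\item[(d)] A Banach $K$-algebra without nontrivial idempotents has connected spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), see \cite[Chapters~3 and~4]{vanrooij}. For (b), see \cite[Corollaire~3.14]{poineau}. For (c) and (d), see \cite[Corollary~1.3.6 and \S 7.4]{berkovich}.
\end{proof}

\begin{lemma} \label{L:lift paths}
Let a profinite group $G$ act continuously on a compact Hausdorff space $Y$. Then every path in $Y/G$ lifts to $Y$, with any prescribed lift of its origin.
\end{lemma}
\begin{proof}
For finite $G$, see \cite[Theorem~II.6.2]{bredon}. In general, consider pairs consisting of a closed normal subgroup $N$ and a lift to $Y/N$. For a chain of such subgroups, $Y/\bigcap N_i = \varprojlim Y/N_i$, so Zorn's lemma gives a pair which cannot be lifted further. The finite case forces $N = 1$. The origin can be adjusted using $G$.
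\end{proof}

\begin{defn} \label{D:contraction}
A \emph{generalized interval} is a nonempty totally ordered set $I$ which is compact and connected in the order topology; we write $0,1$ for its endpoints. Let $\mu: Y \to Y'$ be a continuous map of compact Hausdorff spaces, with $Y$ partially ordered. Suppose that each fibre $\mu^{-1}(\alpha)$ has a greatest element $\lambda(\alpha)$. A \emph{contraction of $\mu$ over $I$} is a continuous map $H: Y \times I \to Y$ such that for all $\beta \in Y$ and $s,t \in I$:
\begin{enumerate}
\item[(a)] $H(\beta,0) = \beta$;
\item[(b)] $H(\beta,1) = \lambda(\mu(\beta))$;
\item[(c)] $\mu(H(\beta,t)) = \mu(\beta)$;
\item[(d)] $H(H(\beta,s),t) = H(\beta,\max\{s,t\})$;
\item[(e)] $H(\beta,s) \leq H(\beta,t)$ if $s \leq t$.
\end{enumerate}
Since $\mu$ is a quotient map, (b) implies that $\lambda$ is continuous. By (b) and (d), $H$ fixes the image of $\lambda$. Conditions (a)--(d) are those of \cite[Theorem~7.8]{kedlaya}.
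\end{defn}

\begin{remark} \label{R:compose}
We will use two formal operations on contractions.

First, let $H_1, H_2$ be contractions of $\mu_1: Y \to Y'$ and $\mu_2: Y' \to Y''$ over $I_1, I_2$. Suppose that $\lambda_1$ preserves order on each fibre of $\mu_2$. Then $H_1$ followed by $(\beta,t) \mapsto \lambda_1(H_2(\mu_1(\beta),t))$ is a contraction of $\mu_2 \circ \mu_1$ over the concatenation of $I_1$ and $I_2$.

Second, suppose that a contraction of $Y \to Y'$ is equivariant for a compact group $G$, and that $Y/G$ has a partial order for which $Y \to Y/G$ preserves order. Then it descends to a contraction of $Y/G \to Y'/G$.
\end{remark}

\section{Convolution of seminorms} \label{sec:convolution}

Our homotopies will be assembled from points of a single spectrum, which operates on all the spaces of interest.

\begin{hypothesis}
Throughout \S\ref{sec:convolution} and \S\ref{sec:threads}, let $K \subseteq E$ be algebraically closed nonarchimedean fields, and let $A$ be a seminormed $K$-algebra. Unlabeled tensor products are over $K$.
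\end{hypothesis}

\begin{defn}
Put $S = S(E/K) = \calM(E \otimes E)$. The tensor norm $\eta$ is the greatest point of $S$. The \emph{diagonal} $\Delta \in S$ is the pullback of the norm of $E$ along multiplication. Exchanging the factors gives an involution $\zeta \mapsto \zeta^\vee$ of $S$. For $x \in E$, put $dx = 1 \otimes x - x \otimes 1$.

For $w \in \calM(A \otimes E)$ and $\zeta \in S$, form the tensor product of $w$ and $\zeta$ on
\[
(A \otimes E) \otimes_E (E \otimes E) = A \otimes E \otimes E.
\]
Its restriction along $a \otimes x \mapsto a \otimes 1 \otimes x$ is the \emph{convolution} $w * \zeta$. By Theorem~\ref{T:known}(b), it belongs to $\calM(A \otimes E)$. Taking $A = E$ gives a product on $S$.
\end{defn}

\begin{lemma} \label{L:convolution}
Let $w \in \calM(A \otimes E)$ and $\zeta, \zeta' \in S$.
\begin{enumerate}
\item[(a)] Convolution is associative, and is order-preserving and continuous in each variable separately. We have $w * \Delta = w$ and $\Delta * \zeta = \zeta$.
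\item[(b)] The point $w * \zeta$ has the same restriction to $A$ as $w$. The greatest point with this restriction is $w * \eta$, which is the tensor product of $w|_A$ with the norm of $E$.
\item[(c)] We have $(\zeta * \zeta')^\vee = \zeta'^\vee * \zeta^\vee$ and $\zeta^\vee * \zeta \geq \Delta$.
\item[(d)] For $x \in E$, we have $(\zeta * \zeta')(dx) \leq \max\{\zeta(dx), \zeta'(dx)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{T:known}(a), both $(w * \zeta) * \zeta'$ and $w * (\zeta * \zeta')$ are restrictions of the threefold tensor seminorm on $A \otimes E \otimes E \otimes E$. Similarly, $w * \eta$ is the restriction of the tensor product over $K$ of $w$ with the norm of $E$, which gives (b).

For continuity in $w$, fix $\zeta$, $f \in A \otimes E$ and $\theta > 1$. Write the image of $f$ as $\sum u_j \otimes v_j$ with the $v_j \in E \otimes E$ being $\theta$-orthogonal for $\zeta$. The bounded function $w \mapsto (w * \zeta)(f)$ is then within a factor $\theta$ of the continuous function $\max_j w(u_j)\zeta(v_j)$. Letting $\theta \to 1$ exhibits it as a uniform limit of continuous functions. Continuity in $\zeta$ is symmetric.

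The homomorphism $x \otimes y \otimes z \mapsto y \otimes xz$ is contractive from the tensor product of $\zeta^\vee$ and $\zeta$ to $\zeta$, since it is isometric on each factor. Restricting to $y = 1$ gives $\zeta^\vee * \zeta \geq \Delta$. Part (d) holds because $dx$ maps to $dx \otimes 1 + 1 \otimes dx$. The remaining assertions follow from the definitions.
\end{proof}

\begin{lemma} \label{L:rigid}
Suppose that $E$ is the completed algebraic closure of $K(Z)$. If two points $w \leq w'$ of $\calM(A \otimes E)$ agree on $A \otimes K[Z]$, then $w = w'$.
\end{lemma}
\begin{proof}
Let $F$ be the closure of $K(Z)$. By multiplicativity and continuity, $w$ and $w'$ agree on $A \otimes F$. Hence $w' = w \circ g$ for some $g \in \Aut(E/F)$ by Theorem~\ref{T:known}(c). If $f$ has finite $g$-orbit, then $w(f) \leq w(gf) \leq \cdots \leq w(f)$. Such $f$ are dense.
\end{proof}

\begin{lemma} \label{L:basis}
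For any seminorm on the vector space $E^n$ and any $\theta > 1$, there is a matrix in $\GL_n(\gotho_E)$ whose rows are $\theta$-orthogonal.
\end{lemma}
\begin{proof}
The seminorm lies between $\theta^{-1}N$ and $N$ for some seminorm $N$ with a $1$-orthogonal basis $w_1,\dots,w_n$. It suffices to find a basis of $\gotho_E^n$ which is $1$-orthogonal for $N$. Scale each $w_j$ so that its largest coordinate has norm $1$. After renumbering vectors and coordinates, we may assume that $N(w_1)$ is minimal and that the first coordinate of $w_1$ is a unit. Clear the first coordinates of $w_2,\dots,w_n$ by subtracting $\gotho_E$-multiples of $w_1$. By minimality of $N(w_1)$, the basis remains $1$-orthogonal. Now induct on $n$.
\end{proof}

\begin{defn}
A \emph{projector} is a point $e \in S$ with $e * e = e = e^\vee$. By Lemma~\ref{L:convolution}(c), every projector dominates $\Delta$. For $Z \subseteq S$, let $\langle Z \rangle$ be the set of finite products of elements of $Z \cup Z^\vee$.
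\end{defn}

The next estimate is the key step. It says that errors near a projector do not accumulate under arbitrarily long products.

\begin{lemma} \label{L:small}
Let $e$ be a projector, and choose $f \in E \otimes E$ and $\epsilon > 0$. There is an open set $U \supseteq \{\zeta \in S: \zeta \leq e\}$ such that $\zeta(f) \leq e(f) + \epsilon$ for all $\zeta \in \langle U \rangle$.
\end{lemma}
\begin{proof}
View $E \otimes E$ as a vector space over $E \otimes 1$, and write $f = \sum_{m=1}^n a_m \otimes b_m$. Fix $\theta > 1$. Apply Lemma~\ref{L:basis} to the seminorm $(x_m) \mapsto e(\sum x_m \otimes b_m)$. We get $P \in \GL_n(\gotho_E)$ such that the elements $v_j = \sum_m P_{jm} \otimes b_m$ are $\theta$-orthogonal for $e$. Write $f = \sum x_j v_j$, so that $\max_j |x_j| e(v_j) \leq \theta e(f)$.

Put $Q = (P \otimes 1)(1 \otimes P^{-1})$. Then $\zeta(Q_{jl}) \leq 1$ for all $\zeta \in S$. Under the map $x \otimes y \mapsto x \otimes 1 \otimes y$ used to define convolution,
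\[
Q_{jl} \mapsto \sum_m Q_{jm} \otimes Q_{ml}, \qquad v_j \mapsto \sum_l Q_{jl} \otimes v_l.
\]
This gives three inequalities, for all $\zeta, \zeta' \in S$:
\begin{align}
(\zeta * \zeta')(Q_{jl}) &\leq \max_m \zeta(Q_{jm}) \zeta'(Q_{ml}), \label{eq:one} \\
\zeta(v_j) \leq (\zeta * e)(v_j) &\leq \max_l \zeta(Q_{jl}) e(v_l), \label{eq:two} \\
e(Q_{jl}) e(v_l) &\leq \theta\, (e * e)(v_j) = \theta e(v_j). \label{eq:three}
\end{align}
The last one uses Theorem~\ref{T:known}(a).

For $\delta > 0$, let $U$ be the set of $\zeta$ for which both $\zeta(Q_{jl})$ and $\zeta^\vee(Q_{jl})$ are less than $e(Q_{jl}) + \delta$ for all $j,l$. This set is open, is stable under $\vee$, and contains all $\zeta \leq e$. Let $\zeta \in \langle U \rangle$. By \eqref{eq:one}, there is a sequence $j = j_0, \dots, j_r = l$ with
\[
\zeta(Q_{jl}) \leq \prod_{i=1}^r \min\{1, e(Q_{j_{i-1} j_i}) + \delta\}.
\]
Every factor is at most $1$, so we may delete closed loops from the sequence and assume $r < n$. The product is then at most $\prod_i e(Q_{j_{i-1}j_i}) + n\delta$. By \eqref{eq:three},
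\[
\zeta(Q_{jl}) e(v_l) \leq \theta^n e(v_j) + n \delta\, e(v_l).
\]
Combining this with \eqref{eq:two} yields
\[
\zeta(f) \leq \theta^{n+1} e(f) + n\delta \max_{j,l} |x_j| e(v_l).
\]
It remains to choose first $\theta$ close to $1$, then $\delta$ small.
\end{proof}

\section{Threads of projectors} \label{sec:threads}

We now convert connected subsets of $S$ into projectors, and increasing families of such subsets into homotopies.

\begin{theorem} \label{T:envelope}
Let $Z \subseteq S$ be connected and contain $\Delta$. Then the pointwise supremum $e_Z$ of $\langle Z \rangle$ is a projector; in particular, it is multiplicative. For $x \in E$, we have $e_Z(dx) = \sup_{\zeta \in Z} \zeta(dx)$.
\end{theorem}
\begin{proof}
Let $M$ be the closure of $\langle Z \rangle$. By separate continuity, $M$ is a connected submonoid of $S$, and it is stable under $\vee$. The compact set $M^+ = \{\zeta \in M: \zeta \geq \Delta\}$ is directed, because $\zeta * \zeta'$ dominates both $\zeta$ and $\zeta'$. It therefore has a greatest element $e$. Since $e * e$ and $e^\vee$ lie in $M^+$, the point $e$ is a projector.

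Consider the connected monoid $\Gamma = e * M * e$, with identity $e$. For $\gamma \in \Gamma$, we have $\gamma^\vee * \gamma \in M^+$ and
\[
\gamma^\vee * \gamma = e * (\gamma^\vee * \gamma) \geq e * \Delta = e.
\]
Hence $\gamma^\vee * \gamma = e$. Thus $\Gamma$ is a group with inversion $\vee$, and its translations are homeomorphisms. Given $f$ and $\epsilon$, take $U$ as in Lemma~\ref{L:small}. The subgroup $\langle U \cap \Gamma \rangle$ of $\Gamma$ is open, hence closed, hence all of $\Gamma$. So $\gamma(f) \leq e(f) + \epsilon$ for all $\gamma \in \Gamma$. As $f$ and $\epsilon$ are arbitrary, $e$ dominates $\Gamma$.

For $\zeta \in M$, it follows that $\zeta \leq e * \zeta * e \leq e$. Hence $e_Z = e$. The last assertion follows from Lemma~\ref{L:convolution}(d).
\end{proof}

\begin{lemma} \label{L:continuity}
Let $(Z_t)_{t \in I}$ be a nondecreasing family of closed connected subsets of $S$ containing $\Delta$, indexed by a generalized interval. Suppose that
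\begin{equation} \label{eq:family}
Z_t = \bigcap_{s > t} Z_s \quad (t < 1), \qquad Z_t = \overline{\bigcup_{s<t} Z_s} \quad (t > 0).
\end{equation}
Then $t \mapsto e_{Z_t}$ is continuous.
\end{lemma}
\begin{proof}
The function $t \mapsto e_{Z_t}(f)$ is nondecreasing. For continuity from the right, take $U$ as in Lemma~\ref{L:small} for $e = e_{Z_t}$. Since $Z_t \subseteq U$, compactness gives $s > t$ with $Z_s \subseteq U$. Then $e_{Z_s}(f) \leq e_{Z_t}(f) + \epsilon$.

For continuity from the left, note that the closure of $\bigcup_{s<t} \langle Z_s \rangle$ is a $\vee$-stable monoid containing $Z_t$. It therefore contains $\langle Z_t \rangle$, whence $e_{Z_t}(f) \leq \sup_{s<t} e_{Z_s}(f)$.
\end{proof}

\begin{defn}
A \emph{thread} for $E/K$ over a generalized interval $I$ is a continuous nondecreasing map $t \mapsto e_t$ from $I$ to the set of projectors, with $e_0 = \Delta$ and $e_1 = \eta$.
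\end{defn}

\begin{theorem} \label{T:thread}
Let a compact group $G$ act continuously on $E$ by isometric automorphisms which carry $K$ to itself, and let it act diagonally on $S$.
\begin{enumerate}
\item[(a)] There is a thread consisting of $G$-invariant points.
\item[(b)] If $\Delta$ and $\eta$ are joined by a path in $S$, there is such a thread over $[0,1]$.
\item[(c)] If $E/K$ has countable generating degree, then $\Delta$ and $\eta$ are joined by a path.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose we have a family as in Lemma~\ref{L:continuity} with $Z_0 = \{\Delta\}$ and $\eta \in Z_1$. The sets $GZ_t$ are closed and connected, since $G$ fixes $\Delta$, and they satisfy \eqref{eq:family} by compactness. Hence $t \mapsto e_{GZ_t}$ is an invariant thread. Taking $Z_t = \gamma([0,t])$ for a path $\gamma$ proves (b).

For (a), the completion of $E \otimes E$ has a multiplicative norm, so $S$ is connected by Theorem~\ref{T:known}(d). Let $I$ be a maximal chain of closed connected subsets of $S$ containing $\Delta$. It contains $\{\Delta\}$ and $S$. It is stable under intersections and closures of unions, so it is a complete ordered set. Given $Z \subsetneq Z'$ in $I$, choose a closed neighborhood $N \neq Z'$ of $Z$ in $Z'$. The component of $N$ containing $Z$ meets the boundary of $N$ in $Z'$ \cite[Lemma~6.1.25]{engelking}, so it lies strictly between $Z$ and $Z'$. By maximality, $I$ is densely ordered. Thus $I$ is a generalized interval, and the tautological family satisfies \eqref{eq:family}.

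For (c), let $Z \subseteq \gotho_E$ be a countable set such that $E$ is the completed algebraic closure of $K(Z)$. Let $m_1,m_2,\dots$ list the monomials in $1 \otimes Z$, and let $V_j$ be the $(E \otimes 1)$-span of $m_1,\dots,m_j$. Put
\[
h_j(\zeta) = \inf\{\zeta(y): y \in m_j + V_{j-1}\}, \qquad h(\zeta) = \sum_j 2^{-j} h_j(\zeta).
\]
We claim that $h$ is strictly increasing on $S$. Suppose that $\zeta \leq \zeta'$ and $h(\zeta) = h(\zeta')$, so that $h_j(\zeta) = h_j(\zeta')$ for all $j$. Assume inductively that $\zeta = \zeta'$ on $V_{j-1}$. Given $y \in m_j + V_{j-1}$ and $\epsilon > 0$, choose $y'$ in the same coset with $\zeta'(y') \leq \zeta(y) + \epsilon$. Then $\zeta'(y-y') = \zeta(y-y') \leq \zeta(y) + \epsilon$, so $\zeta'(y) \leq \zeta(y) + \epsilon$. Hence $\zeta = \zeta'$ on every $V_j$, and Lemma~\ref{L:rigid} proves the claim.

The image of a thread is a compact connected chain in $S$, whose topology is therefore the order topology. By the claim, it embeds in $\RR$ as an ordered set. A generalized interval with this property has a countable dense subset, so by Cantor's theorem it is a point or is isomorphic to $[0,1]$.
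\end{proof}

\begin{lemma} \label{L:thread contraction}
For a thread over $I$, the formula $H(w,t) = w * e_t$ defines a contraction of $\calM(A \otimes E) \to \calM(A)$ over $I$, natural in $A$.
\end{lemma}
\begin{proof}
The function $(w * e_t)(f)$ is separately continuous and is monotone in $t$, so it is jointly continuous. For $s \leq t$, both $e_s * e_t$ and $e_t * e_s$ lie between $e_t$ and $e_t * e_t = e_t$. The required properties now follow from Lemma~\ref{L:convolution}.
\end{proof}

\begin{cor} \label{C:base extension}
For any nonarchimedean field $F \supseteq K$, the map $\calM(A \otimes F) \to \calM(A)$ has a contraction which is natural in $A$. If $F/K$ has countable generating degree, the contraction can be taken over $[0,1]$.
\end{cor}
\begin{proof}
Take $E$ to be a completed algebraic closure of $F$. Choose a thread invariant under $\Aut(E/F)$, and descend the resulting contraction using Remark~\ref{R:compose}.
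\end{proof}

\section{Witt vectors} \label{sec:witt}

Because the coefficient ring is $\gotho_L$ rather than $L$, the norm on it is allowed to degenerate to the trivial norm on $\kappa_L$. We first adapt the preceding construction to this situation.

\begin{defn}
For a nonarchimedean field $K$ and $c \in [1,\infty)$, let $K^{(c)}$ be $K$ with the norm $|\cdot|^c$. Let $K^{(\infty)}$ be $\kappa_K$ with the trivial norm, and write $|\cdot|^\infty$ for the pullback of that norm to $\gotho_K$.

For an $\gotho_K$-algebra $A$ and an extension $E/K$, let $Y_E(A)$ be the compact space of pairs $(\beta,c)$, where $c \in [1,\infty]$ and $\beta \leq 1$ is a multiplicative seminorm on $A \otimes_{\gotho_K} \gotho_E$ restricting to $|\cdot|^c$ on $\gotho_E$. Put $(\beta,c) \leq (\beta',c')$ if $\beta \leq \beta'$ and $c \geq c'$. When $E$ is nontrivially valued, $\beta$ determines $c$.

The \emph{slice} of $Y_E(A)$ at $c$ is $\calM(A^{(c)} \otimes_{K^{(c)}} E^{(c)})$. Here $A^{(c)} = A \otimes_{\gotho_K} K^{(c)}$, seminormed by the infimum of $\max_i |x_i|$ over all presentations $\sum a_i \otimes x_i$. If $K$ and $E$ are algebraically closed, then by Lemma~\ref{L:convolution}(b) the fibres of $Y_E(A) \to Y_K(A)$ have greatest elements, and the resulting section preserves order on each slice.
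\end{defn}

\begin{lemma} \label{L:integral}
Let $K \subseteq E$ be algebraically closed, with $\kappa_E = \kappa_K$. A thread for $E/K$ over $I$ defines a contraction of $Y_E(A) \to Y_K(A)$ over $I$, natural in $A$ and equivariant for automorphisms fixing the thread.
\end{lemma}
\begin{proof}
The map $(w,c) \mapsto (w^c,c)$ identifies $\calM(A^{(1)} \otimes_K E) \times [1,\infty)$ with the open set $c < \infty$. On this set, use Lemma~\ref{L:thread contraction} on the first factor. Let the homotopy fix the slice $c = \infty$. It preserves the fibres of $Y_E(A) \to Y_K(A)$, and the fibres with $c = \infty$ are single points. By compactness, it is therefore continuous along that slice also.
\end{proof}

\begin{lemma} \label{L:residual}
Let $K$ be algebraically closed, and let $E$ be the completed algebraic closure of $K(T)$ for the Gauss norm, where $T = (T_i)$ is any family of variables. Then $Y_E(A) \to Y_K(A)$ has a contraction over $[0,1]$, natural in $A$ and equivariant for automorphisms of $(K,E,A)$ fixing each $T_i$.
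\end{lemma}
\begin{proof}
Write $\rho$ for restriction to $A[T]$, and $\partial_\nu$ for the divided partial derivatives. As in \cite[Remark~6.1.3]{berkovich}, for a seminorm $\gamma$ on $A[T]$ and $t \in [0,1]$, put
\[
h_t(\gamma)(f) = \max_\nu t^{|\nu|} \gamma(\partial_\nu f).
\]
This is continuous in $(\gamma,t)$. Since $\partial_\nu \partial_{\nu'}$ is an integer multiple of $\partial_{\nu+\nu'}$, we have $h_s h_t = h_{\max\{s,t\}}$. We claim that for each $\beta \in Y_E(A)$ and each $t$, there is a unique $\beta' \geq \beta$ in the same slice with $\rho(\beta') = h_t \rho(\beta)$.

To check this, we work in one slice and replace $K, E$ by $K^{(c)}, E^{(c)}$. This preserves the hypothesis, even for $c = \infty$. The Gauss seminorm of radius $t$ on $E \otimes_K K[T] = E[dT]$ restricts to the given norm on $1 \otimes K[T]$. By Theorem~\ref{T:known}(c), it extends to some $\zeta \in S(E/K)$. The map defining convolution sends $f \in A[T]$ to $\sum_\nu \partial_\nu f \otimes (dT)^\nu$. Hence for every $w$ in the slice,
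\[
\rho(w * \zeta) = h_t \rho(w), \qquad \rho(w * \zeta^\vee) \leq h_t \rho(w).
\]
Put $e = \zeta^\vee * \zeta \geq \Delta$. Then $\rho(w * e) = h_t \rho(w * \zeta^\vee)$. This seminorm is at most $h_t \rho(w)$; it is also fixed by $h_t$ and dominates $\rho(w)$. So $\rho(w * e) = h_t \rho(w)$, and $\beta * e$ has the desired properties. If $\beta'$ also has them, then $\beta' * e$ dominates both $\beta'$ and $\beta * e$, and all three have the same restriction to $A[T]$. They coincide by Lemma~\ref{L:rigid}.

Set $H(\beta,t) = \beta'$. This map has closed graph, so it is continuous. For $t = 1$ we may take $\zeta = \eta$, which gives condition (b) of Definition~\ref{D:contraction}. The other conditions, naturality and equivariance follow from uniqueness.
\end{proof}

\begin{hypothesis} \label{H:witt}
From now on, let $k$ be a perfect field of characteristic $p$, and let $R$ be a perfect $k$-algebra with the trivial norm. Let $L$ be a nonarchimedean field containing $W(k)[p^{-1}]$, with $|p| = p^{-1}$, such that $k$ is algebraically closed in $\kappa_L$. Let $C$ be a completed algebraic closure of $L$, and put $G = \Aut(C/L)$. Let $\kbar$ be the algebraic closure of $k$ in $\kappa_C$, and put $\Rbar = R \otimes_k \kbar$. The group $G$ surjects onto $\Aut(\kbar/k)$, so $\calM(\Rbar)/G = \calM(R)$.
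\end{hypothesis}

\begin{defn}
For an extension $F$ of $W(k)[p^{-1}]$, put
\[
X_F = \calM(W(R) \otimes_{W(k)} \gotho_F),
\]
where $W(R)$ carries the $p$-adic norm. Its points are the nonzero multiplicative seminorms $\beta \leq 1$ with $\beta(p) \leq p^{-1}$. Each restricts on $\gotho_F$ to $|\cdot|^c$ for some $c = c(\beta) \in [1,\infty]$. By \cite[Lemma~4.4, Theorem~4.5]{kedlaya}, the formula $\mu(\beta)(r) = \beta([r])$ defines a continuous map $\mu: X_F \to \calM(R)$. Applying Theorem~\ref{T:known}(c) to each slice gives $X_L = X_C/G$.

If $F \subseteq C$ is algebraically closed, then $W(\Rbar)$ maps to the completion of $W(R) \otimes_{W(k)} \gotho_F$. So $\mu$ and $c$ define a map
\[
q: X_F \to \calM(\Rbar) \times [1,\infty] = Y_{\kbar}(\Rbar).
\]
\end{defn}

\begin{remark} \label{R:tilt}
We recall the following facts about tilting \cite[\S 3.5]{kedlaya-liu}, \cite[\S 3]{scholze}. An algebraically closed nonarchimedean field $F \supseteq \Qp$ has a tilt $F^\flat$, which is an algebraically closed nonarchimedean field of characteristic $p$ with the same residue field. There is a norm-preserving multiplicative map $x \mapsto x^\sharp$ from $F^\flat$ to $F$. For $\varpi^\sharp = p$, it induces an isomorphism $W(\gotho_{F^\flat})/(p - [\varpi]) \cong \gotho_F$. Tilting matches the complete algebraically closed subfields of $F$ with those of $F^\flat$ containing $\varpi$. Conversely, any algebraically closed $E$ of characteristic $p$, with an element $\varpi$ of norm $p^{-1}$, is the tilt of its \emph{untilt} $W(\gotho_E)[p^{-1}]/(p-[\varpi])$.
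\end{remark}

\begin{lemma} \label{L:tilt}
Let $F$ be an algebraically closed intermediate field of $C/W(k)[p^{-1}]$. There is an isomorphism $X_F \cong Y_{F^\flat}(\Rbar)$ of partially ordered spaces over $Y_{\kbar}(\Rbar)$, natural in $R$ and compatible with automorphisms of $F$ over $W(k)$.
\end{lemma}
\begin{proof}
The ring $B = R \otimes_k \gotho_{F^\flat}$ is perfect. Its tensor norm is bounded by $1$ and satisfies $|b^p| = |b|^p$, so it is power-multiplicative. We have $\calM(B) = Y_{F^\flat}(\Rbar)$. The $p$-adic completion of $W(R) \otimes_{W(k)} W(\gotho_{F^\flat})$ is $W(B)$. Hence $X_F$ is the set of nonzero multiplicative seminorms $\beta \leq 1$ on $W(B)$ with $\beta(p) \leq p^{-1}$ and $\beta(p - [\varpi]) = 0$.

By \cite[Corollary~7.2, Remark~5.14]{kedlaya}, restriction along $b \mapsto [b]$ is a homeomorphism from this set to $\calM(B)$. Its inverse sends $\gamma$ to the quotient modulo $p - [\varpi]$ of the seminorm $\sum p^i [b_i] \mapsto \max_i p^{-i} \gamma(b_i)$. Both maps preserve order, and the first is visibly natural.
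\end{proof}

\begin{lemma} \label{L:last step}
A $G$-equivariant contraction of $q: X_C \to Y_{\kbar}(\Rbar)$ over $I$ gives a contraction of $\mu: X_L \to \calM(R)$ over the concatenation of $I$ and $[0,1]$.
\end{lemma}
\begin{proof}
In terms of Lemma~\ref{L:tilt}, the greatest point of $q^{-1}(\alpha,c)$ is the tensor product of $\alpha$ and $|\cdot|^c$ on $\Rbar \otimes_{\kbar} \gotho_{C^\flat}$. It increases as $c$ decreases. By Remark~\ref{R:compose}, we may compose the given contraction with the contraction $(\alpha,c,t) \mapsto (\alpha, \min\{c,1/t\})$ of $Y_{\kbar}(\Rbar) \to \calM(\Rbar)$, and then pass to the quotient by $G$.
\end{proof}

\begin{theorem} \label{T:main}
There is a generalized interval $I$, depending only on $L/W(k)[p^{-1}]$, such that
\[
\mu: \calM\bigl(W(R) \widehat{\otimes}_{W(k)} \gotho_L\bigr) \to \calM(R)
\]
has a contraction over $I$ which is natural in $R$. If $L/W(k)[p^{-1}]$ has countable generating degree, one may take $I = [0,1]$.
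\end{theorem}
\begin{proof}
Let $T = (T_i)$ be a family in $\gotho_L$ lifting a transcendence basis of $\kappa_L/k$. Let $C_0 \subseteq C_1 \subseteq C$ be the completed algebraic closures of $W(k)[p^{-1}]$ and of $C_0(T)$. Both are stable under $G$, and $C_0(T)$ carries the Gauss norm. Factor $q$ as
\[
X_C \to X_{C_1} \to X_{C_0} \to Y_{\kbar}(\Rbar).
\]
For the first map, we have $\kappa_C = \kappa_{C_1}$. Apply Lemma~\ref{L:integral} to a $G$-invariant thread for $C/C_1$, with $A = W(R) \otimes_{W(k)} \gotho_{C_1}$. For the second map, apply Lemma~\ref{L:residual}. For the third, apply Lemmas~\ref{L:tilt} and~\ref{L:integral} to a $G$-invariant thread for $C_0^\flat/\kbar$.

These contractions are equivariant and natural in $R$, and their sections preserve order on slices. We may thus compose them and invoke Lemma~\ref{L:last step}.

The field $C_0^\flat$ is the completed algebraic closure of $\kbar(\varpi)$, so by Theorem~\ref{T:thread} the second of the two threads can be taken over $[0,1]$. Under the countability hypothesis, so can the first.
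\end{proof}

For $L = \Qp$, the section $\lambda$ is the one in \cite[Theorem~4.5]{kedlaya}, which also selects the greatest point of each fibre. Thus Theorem~\ref{T:main} recovers the retraction theorem \cite[Theorem~7.8]{kedlaya}.

\begin{cor} \label{C:homotopy}
Let $Z$ be a subset of $\calM(R)$.
\begin{enumerate}
\item[(a)] If one may take $I = [0,1]$, then $\lambda(Z)$ is a strong deformation retract of $\mu^{-1}(Z)$.
\item[(b)] For arbitrary $L$ and closed $Z$, the map $\mu^{-1}(Z) \to Z$ induces a bijection on homotopy classes of maps to any polyhedron, and hence an isomorphism on \v{C}ech cohomology.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) is immediate. For (b), let $f$ be a map from $\mu^{-1}(Z)$ to a polyhedron. By compactness, its image lies in a finite subcomplex, and the homotopy class of $f \circ H(\cdot,t)$ is locally constant in $t$. As $I$ is connected, $f$ is homotopic to $f \circ \lambda \circ \mu$. Since $\mu \circ \lambda$ is the identity, this proves (b).
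\end{proof}

\section{Homotopies over the real interval} \label{sec:criterion}

We next determine when an ordinary homotopy exists. It turns out that a single path, with no naturality or monotonicity, is enough.

\begin{hypothesis}
Throughout \S\ref{sec:criterion} and \S\ref{sec:counterexamples}, assume that $\kappa_L = k$. Put $E = C^\flat$ and $S = S(E/\kbar)$.
\end{hypothesis}

\begin{theorem} \label{T:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The map $\mu$ has a contraction over $[0,1]$ which is natural in $R$.
\item[(b)] For every $R$, every subset of $\calM(R)$ has the homotopy type of its inverse image in $X_L$.
\item[(c)] For $R = \gotho_E$, the fibre of $\mu$ over the norm of $E$ is path connected.
\item[(d)] The points $\Delta$ and $\eta$ are joined by a path in $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c). Given (d), Theorem~\ref{T:thread}(b) provides a $G$-invariant thread for $E/\kbar$ over $[0,1]$. Then Lemmas~\ref{L:integral}, \ref{L:tilt} and~\ref{L:last step} give (a).

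Assume (c). Let $\overline{\alpha} \in \calM(\Rbar)$ be the pullback of the norm along $\gotho_E \otimes_k \kbar \to \gotho_E$. By Lemma~\ref{L:tilt}, the fibre of $X_C$ over $\overline{\alpha}$ consists of the points of $\calM(\gotho_E \otimes_{\kbar} \gotho_E)$ which restrict to $|\cdot|$ on the first factor. Its slice at $c = 1$ is $S$. Join the images of $\Delta$ and $\eta$ by a path in the fibre of $\mu$, and lift this by Lemma~\ref{L:lift paths} to a path $\gamma$ in $X_C$ starting at $\Delta$. The projection of $\gamma$ to $\calM(\Rbar)$ lies in the totally disconnected set $G\overline{\alpha}$, so it is constant. The endpoint of $\gamma$ is a conjugate of $\eta$ lying over $\overline{\alpha}$, and so equals $\eta$.

If $c = 1$ along $\gamma$, we are done. Otherwise, let $t_0$ be the infimum of the times at which $c > 1$, so that $\gamma([0,t_0]) \subseteq S$. Choose $t_n \to t_0$ such that $c_n = c(\gamma(t_n)) > 1$; then $c_n \to 1$. Since $\kappa_E = \kbar$, any finite-dimensional $\kbar$-subspace of $E$ has a basis whose elements have distinct norms. We can thus write any $f \in \gotho_E \otimes_{\kbar} \gotho_E$ as $\sum u_{ij} a_i \otimes a_j$, with $u_{ij} \in \kbar$ and the $|a_i|$ distinct and nonzero. For large $n$, the numbers $|a_i| |a_j|^{c_n}$ are pairwise distinct. Hence
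\[
\gamma(t_0)(f) = \lim_{n \to \infty} \max_{u_{ij} \neq 0} |a_i| |a_j|^{c_n} = \max_{u_{ij} \neq 0} |a_i| |a_j| \geq \eta(f).
\]
So $\gamma(t_0) = \eta$, which proves (d).
\end{proof}

\begin{cor}
The conditions of Theorem~\ref{T:criterion} depend only on the extension $C^\flat/\kbar$. If they hold for $L$, they hold for each complete subfield of $L$ containing $W(k)$.
\end{cor}
\begin{proof}
Use condition (d), noting that restriction to a subfield preserves $\Delta$ and $\eta$.
\end{proof}

\begin{remark}
After inverting $p$, the assumption $\kappa_L = k$ is not needed. Indeed, the spectrum of $W(R) \widehat{\otimes}_{W(k)} L$ is the slice $c = 1$ of $X_L$, namely $\calM(\Rbar \otimes_{\kbar} E)/G$. For this space, (d) implies (a) by Theorem~\ref{T:thread}(b) and Lemma~\ref{L:thread contraction}, and (c) implies (d) by lifting paths as above. For $X_L$ itself, we do not have an exact criterion when $\kappa_L \neq k$.
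\end{remark}

The criterion also applies to some fields of uncountable generating degree.

\begin{example} \label{E:hahn}
Take $k = \overline{\mathbb{F}}_p$, let $F = k((z^{\ZZ_{(p)}}))$ be the field of Hahn series, and let $L$ be the untilt of its completed algebraic closure $E$ for $\varpi = z$. The ring $\gotho_L/(p)$ contains the uncountable ring $\gotho_F/(z)$. So $L$ has no countable dense subset, and its generating degree is uncountable. Nevertheless, (d) holds.

To see this, note that the termwise substitution $z^r \mapsto z^r(1+U)^r$ defines a homomorphism $\phi: F \to F[[U]]$. For $f = \sum x_j \otimes y_j \in F \otimes_k F$, write $\sum x_j \phi(y_j) = \sum f_n U^n$; then $|f_n| \leq \eta(f)$. The formula $\gamma_s(f) = \sup_n |f_n| s^n$ for $s \in [0,1]$ defines a path in $\calM(F \otimes_k F)$ starting at the diagonal. Choose the $y_j$ with distinct leading exponents $r_j$. The series $(1+U)^{r_j}$ are linearly independent over $k$, being distinct powers of one transcendental element. Hence $\gamma_1(f) = \max_j |x_j y_j| \geq \eta(f)$, so $\gamma_1$ is the tensor norm. Now lift $\gamma$ to a path in $S$ starting at $\Delta$, using Lemma~\ref{L:lift paths} for $\Aut(E/F)^2$. This group fixes $\eta$, so the lift ends at $\eta$.
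\end{example}

\section{Counterexamples} \label{sec:counterexamples}

Finally, we show that generalized intervals cannot be avoided in Theorem~\ref{T:main}. The first obstruction should be compared with Example~\ref{E:hahn}, where the Hahn series field is not perfect.

\begin{theorem} \label{T:spherical}
Suppose that $E$ contains a perfect, spherically complete, nontrivially valued field $F \supseteq \kbar$. Then the conditions of Theorem~\ref{T:criterion} fail. In particular, they fail for the spherical completion of $\Cp$.
\end{theorem}
\begin{proof}
Let $\gamma$ be a path from $\Delta$ to $\eta$. Consider the set of $t$ for which $\gamma(t)(dx) > 0$ for some $x \in F$; it contains $1$. Let $t_n$ be a sequence in this set tending to its infimum, and put $D_n(x) = \gamma(t_n)(dx)$. Each $D_n$ is a nonzero seminorm on the additive group of $F$ with $D_n(x) \leq |x|$. For each $x \in F$, we have $D_n(x) \to 0$.

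We claim that for each $n$ and each $b > 1$, there is $x \in F$ with $1 < D_n(x) \leq |x| < b$. The function $\delta(x) = D_n(x)/|x|$ on $F^\times$ satisfies
\[
\delta(x/y) \leq \max\{\delta(x),\delta(y)\}, \qquad \delta(x^{1/p}) = \delta(x)^{1/p}.
\]
Choose $a, y \in F$ with $1 < |a| < b$ and $\delta(y) > 0$, and put $u = y^{1/p^m}$. As $m \to \infty$, both $|u|$ and $\delta(u)$ tend to $1$. One of $x = a$, $x = au$ has $\delta(x) \geq \delta(u)$, and for large $m$ this $x$ proves the claim.

We can therefore choose $n_1 < n_2 < \cdots$ and $x_1,x_2,\ldots \in F$ recursively so that, with $s_j = x_1 + \cdots + x_j$,
\[
D_{n_j}(s_{j-1}) \leq 1 < D_{n_j}(x_j), \qquad |x_{j+1}| < D_{n_j}(x_j) \leq |x_j|.
\]
By spherical completeness, there is $x \in F$ with $|x - s_j| \leq |x_{j+1}|$ for all $j$. Then $D_{n_j}(x) = D_{n_j}(x_j) > 1$ for all $j$, a contradiction.

The spherical completion $L$ of $\Cp$ is algebraically closed, and its tilt $E$ is spherically complete. Indeed, given a nested sequence of discs in $E$ with positive limiting radius, we may pass to a tail and change coordinates so that the discs lie in $\gotho_E$ and have radii greater than $p^{-1}$. A common point can then be found in $\gotho_E/(\varpi) \cong \gotho_L/(p)$.
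\end{proof}

For the rest of the paper, $k$ is algebraically closed. We use the theorem of Matignon and Reversat that the completed algebraic closure of $k((z))$ has a continuous $k$-endomorphism which is not surjective \cite[Th\'eor\`eme~2]{matignon-reversat}, \cite[Theorem~1.2]{kedlaya-temkin}. Temkin \cite{temkin} used this theorem to construct very large fields of topological transcendence degree one, and the next lemma follows that idea.

\begin{lemma} \label{L:tower}
There is a strictly increasing chain $(E_\xi)_{\xi < \omega_1}$ of nonarchimedean fields in which each $E_\xi$ is the completed algebraic closure of $k((z_\xi))$ for some $z_\xi$ with $0 < |z_\xi| < 1$. We may take $|z_0| = p^{-1}$.
\end{lemma}
\begin{proof}
At successor steps, use the theorem just quoted, rescaling the norm on the target to make the embedding isometric. At a limit ordinal $\xi$, let $E_\xi$ be the completion of the union of the earlier fields. For $\xi' < \xi$ and $n \geq 1$, consider the set of $z \in E_\xi \setminus k$ such that $z_{\xi'}$ is at distance less than $1/n$ from the algebraic closure of $k(z)$. This set is open by continuity of roots. It is dense, because it contains every nonconstant element algebraic over $k(z_{\xi''})$ for $\xi' \leq \xi'' < \xi$. By Baire's theorem, these countably many sets have a common element $z_\xi$ with $0 < |z_\xi| < 1$. The completed algebraic closure of $k(z_\xi)$ contains all earlier $z_{\xi'}$, so it equals $E_\xi$.
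\end{proof}

\begin{lemma} \label{L:waiting}
For $\xi < \xi' < \omega_1$, there is $r \in (0,|z_{\xi'}|]$ with the following property. If $Z \subseteq S(E_{\xi'}/k)$ is connected, contains $\Delta$, and satisfies $\zeta(dz_{\xi'}) \leq r$ for all $\zeta \in Z$, then $\zeta(dz_\xi) = 0$ for all $\zeta \in Z$.
\end{lemma}
\begin{proof}
Put $T = dz_{\xi'}$, so that $E_{\xi'} \otimes_k k[z_{\xi'}] = E_{\xi'}[T]$. Any $\zeta \geq \Delta$ restricts on this ring to the Gauss seminorm of radius $\zeta(T)$. Indeed, for $f$ with constant term $a$ we have $\zeta(f) \geq |a|$, so $\zeta(f) = \max\{|a|, \zeta(f-a)\}$, and we may induct on the degree.

Let $e' \geq \Delta$ be the pullback of the tensor norm on $E_{\xi'} \otimes_{E_\xi} E_{\xi'}$. Then $e'(dz_\xi) = 0$. Put $r = e'(T)$; this is positive because $z_{\xi'} \notin E_\xi$. By Theorem~\ref{T:envelope}, $e_Z(T) \leq r$. So $e_Z * e'$ dominates $e'$ and takes the value $r$ at $T$, by Lemma~\ref{L:convolution}(d). The two points thus agree on $E_{\xi'}[T]$, and Lemma~\ref{L:rigid} gives $e_Z * e' = e'$. Hence $e_Z \leq e'$, which proves the claim.
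\end{proof}

\begin{theorem} \label{T:tower}
Let $L$ be the untilt of $E = \bigcup_{\xi < \omega_1} E_\xi$ for $\varpi = z_0$.
\begin{enumerate}
\item[(a)] The extension $L/W(k)[p^{-1}]$ has generating degree $\aleph_1$, and the conditions of Theorem~\ref{T:criterion} fail.
\item[(b)] Suppose that $k$ is uncountable, and take $R = k[x,y]^{\perf}$. Then every fibre of $\mu$ is contractible, but no continuous map $H: X_L \times [0,1] \to X_L$ satisfies conditions (a)--(c) of Definition~\ref{D:contraction}.
\end{enumerate}
\end{theorem}
\begin{proof}
The field $E$ is algebraically closed with residue field $k$. It is complete because each sequence lies in some $E_\xi$. By Remark~\ref{R:tilt}, the elements $z_\xi^\sharp$ show that the generating degree of $L$ is at most $\aleph_1$.

Suppose that $\gamma$ is a path from $\Delta$ to $\eta$ in $S$. Put $t_\xi = \inf\{t: \gamma(t)(dz_\xi) > 0\}$, which is less than $1$. Given $\xi < \xi'$, take $r$ as in Lemma~\ref{L:waiting}. By continuity, $\gamma(t)(dz_{\xi'}) \leq r$ on $[0,t_{\xi'} + \epsilon]$ for some $\epsilon > 0$. Hence $t_\xi > t_{\xi'}$. But $\RR$ contains no strictly decreasing sequence indexed by $\omega_1$. So the conditions of Theorem~\ref{T:criterion} fail, and by Theorem~\ref{T:main} the generating degree is uncountable. This proves (a).

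For (b), identify $X_L$ with $\calM(R \otimes_k \gotho_E)$ by Lemma~\ref{L:tilt}. The fibre over $\alpha$ is $\calM(\calH(\alpha) \otimes_k \gotho_E)$, where $\calH(\alpha)$ is the completed residue field. Since $\calH(\alpha)/k$ has finite generating degree, Corollary~\ref{C:base extension} retracts this fibre by deformation onto $\calM(\gotho_E) \cong [1,\infty]$. So it is contractible.

Suppose that $H$ exists. Let $\mathbb{D}$ be the closed unit disc over $E$, with Gauss point $w_0$. For $a \in \gotho_E$ and $w \in \mathbb{D}$, we have points $(a,w)$ and $(w,a)$ of $X_L$, which depend continuously on $w$. Put
\[
\Phi(a,w,t) = H((a,w),t)(x-a), \qquad \Psi(w,b,t) = H((w,b),t)(y-b).
\]
Both functions vanish at $t = 0$. Define
\begin{align*}
\sigma_\xi &= \inf\{t: \Phi(z_\xi + u, w_0, t) > 0 \text{ for infinitely many } u \in k\}, \\
\tau_\xi &= \inf\{t: \Psi(w_0, z_\xi + v, t) > 0 \text{ for infinitely many } v \in k\}.
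\end{align*}
Both sets contain $t = 1$, where the values in question equal $|z_\xi|$.

Fix $\xi < \xi'$ and $r$ as in Lemma~\ref{L:waiting}. For $a = z_\xi + u$ and $b = z_{\xi'} + v$ with $u,v \in k$, we claim that
\begin{equation} \label{eq:waiting}
\Phi(a,b,t) > 0 \quad \Longrightarrow \quad \Psi(a,b,s) \geq r \text{ for some } s \leq t.
\end{equation}
The completed residue field $F$ of $\mu(a,b)$ is a subfield of $E_{\xi'}$ containing $z_\xi$ and $z_{\xi'}$. The path $H((a,b),\cdot)$ lies in $\calM(F \otimes_k \gotho_E)$, where $x - a$ and $y - b$ become $-dz_\xi$ and $-dz_{\xi'}$. Suppose that $\Psi(a,b,\cdot) < r$ on $[0,t]$. Since $r \leq |z_{\xi'}|$, this forces $c = 1$ on $[0,t]$. Restrict this part of the path to $F \otimes_k E_{\xi'}$, and lift it by Lemma~\ref{L:lift paths} to a path in $S(E_{\xi'}/k)$ starting at $\Delta$. Lemma~\ref{L:waiting} gives $\Phi(a,b,t) = 0$, which proves \eqref{eq:waiting}.

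Choose $t_n \to \sigma_\xi$ and distinct $u_n \in k$ with $\Phi(z_\xi + u_n, w_0, t_n) > 0$. Any sequence of points of $\mathbb{D}$ in distinct residue discs converges to $w_0$. So for all $v \in k$ outside a countable set, $\Phi(z_\xi + u_n, z_{\xi'} + v, t_n) > 0$ for every $n$. For such $v$, apply \eqref{eq:waiting} and pass to the limit along a subsequence. We obtain $\Psi(w_0, z_{\xi'} + v, s) \geq r$ for some $s \leq \sigma_\xi$. Necessarily $s > 0$, so $\Psi(w_0, z_{\xi'} + v, s') > 0$ for some rational $s' < \sigma_\xi$. As $k$ is uncountable, infinitely many $v$ share the same $s'$. Hence $\tau_{\xi'} < \sigma_\xi$.

By symmetry, $\sigma_{\xi'} < \tau_\xi$. Thus $\sigma_\xi + \tau_\xi$ is strictly decreasing in $\xi < \omega_1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{berkovich}
V. Berkovich, \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

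\bibitem{bredon}
G. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{engelking}
R. Engelking, \emph{General Topology}, revised edition, Heldermann, 1989.

\bibitem{hrushovski-loeser}
E. Hrushovski and F. Loeser, \emph{Non-Archimedean Tame Topology and Stably Dominated Types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem{kedlaya}
K.S. Kedlaya, Nonarchimedean geometry of Witt vectors, \emph{Nagoya Math. J.} \textbf{209} (2013), 111--165.

\bibitem{kedlaya-simple}
K.S. Kedlaya, Simple connectivity of Fargues--Fontaine curves, \emph{Ann. H. Lebesgue} \textbf{4} (2021), 1203--1233.

\bibitem{kedlaya-liu}
K.S. Kedlaya and R. Liu, Relative $p$-adic Hodge theory: foundations, \emph{Ast\'erisque} \textbf{371} (2015).

\bibitem{kedlaya-temkin}
K.S. Kedlaya and M. Temkin, Endomorphisms of power series fields and residue fields of Fargues--Fontaine curves, \emph{Proc. Amer. Math. Soc.} \textbf{146} (2018), 489--495.

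\bibitem{koch}
R.J. Koch, Arcs in partially ordered spaces, \emph{Pacific J. Math.} \textbf{9} (1959), 723--728.

\bibitem{matignon-reversat}
M. Matignon and M. Reversat, Sous-corps ferm\'es d'un corps valu\'e, \emph{J. Algebra} \textbf{90} (1984), 491--515.

\bibitem{poineau}
J. Poineau, Les espaces de Berkovich sont ang\'eliques, \emph{Bull. Soc. Math. France} \textbf{141} (2013), 267--297.

\bibitem{poineau-pulita}
J. Poineau and A. Pulita, The convergence Newton polygon of a $p$-adic differential equation II, \emph{Acta Math.} \textbf{214} (2015), 357--393.

\bibitem{scholze}
P. Scholze, Perfectoid spaces, \emph{Publ. Math. IH\'ES} \textbf{116} (2012), 245--313.

\bibitem{temkin}
M. Temkin, Topological transcendence degree, \emph{J. Algebra} \textbf{568} (2021), 35--60.

\bibitem{vanrooij}
A.C.M. van Rooij, \emph{Non-Archimedean Functional Analysis}, Marcel Dekker, 1978.

\end{thebibliography}

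\end{document}
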